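\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{alg}{Algorithm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frc}{\mathfrak c}
\newcommand{\frl}{\mathfrak l}
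\newcommand{\frp}{\mathfrak p}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\n}{n}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Reg}{Reg}

\title{Abelian varieties over finite fields with arbitrary endomorphism algebra: classification in almost linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe an arbitrary isogeny class of $g$-dimensional abelian varieties over $\F_q$ by pairs formed of a lattice of rank $2g$ over a commutative ring and a Dieudonn\'e module. We give a probabilistic algorithm that lists one pair for each of the $N$ isomorphism classes in expected time $O_{g,\varepsilon}(Nq^\varepsilon)$. It uses no oracle and no unproved hypothesis. If $\sqrt q$ is an irrational root of multiplicity at least four of the Weil polynomial, one must add the time needed for the class group and fundamental unit of $\Q(\sqrt q)$. We also determine when the Dieudonn\'e module can be dispensed with, and we prove two properties of endomorphism rings that Bergstr\"om, Karemaker and Marseglia observed experimentally.
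\end{abstract}

\section{Introduction}
An isogeny class of abelian varieties over a finite field is specified by one polynomial $h$, the characteristic polynomial of Frobenius. The class breaks up into finitely many isomorphism classes, and one would like to write them all down starting from $h$. Bergstr\"om, Karemaker and Marseglia \cite{BKM} achieved this when $h$ is square-free, that is, when the endomorphism algebra is commutative. They left open an effective treatment of the other isogeny classes. Here we treat all of them, and we show that in fixed dimension the list can be found in little more time than it takes to print it.

We need some notation. Let $q=p^a$, let $X$ be an abelian variety of dimension $g$ over $\F_q$, and let $h=\prod m_i^{n_i}$ be its characteristic polynomial, with the $m_i$ distinct and irreducible. Write $\cA_h$ for the category of abelian varieties isogenous to $X$, with homomorphisms over $\F_q$, and $N$ for its number of isomorphism classes.

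\subsubsection*{Main contribution}
Put $E_i=\Q[x]/(m_i)$, $E=\prod E_i=\Q[\pi]$ and $R=\Z[\pi,q/\pi]$. The $E$-module $U=\bigoplus E_i^{n_i}$ has dimension $2g$ over $\Q$. Let $W$ be the ring of Witt vectors of $\F_q$, and let $A$ be the rational Dieudonn\'e module of $X$, with its operators $F$ and $V$.

A \emph{pair} $(I,M)$ consists of an $R[1/p]$-lattice $I\subset U$ and a $W$-lattice $M\subset A$ stable under $F$ and $V$. The algebra $D=\End(X)\otimes\Q$ need not act on $U$, but it acts on $A$ and on $U\otimes\Q_\ell$ for $\ell\ne p$. This makes the pairs into a category $\cC_h$, see Definition~\ref{def:C}. We write $\nr$ for the reduced norm.

\begin{introthm}{\ref{thm:equiv}}
There is an equivalence of categories $\Psi\colon\cC_h\to\cA_h$. If $h$ has no real root of multiplicity exactly two, then $(I_1,M_1)\simeq(I_2,M_2)$ if and only if there are $u\in\Aut_E(U)$ and $v\in\Aut(A)$ such that $uI_1=I_2$, $vM_1=M_2$, $\det u=\nr v$, and $\det u$ is positive at the real places of $E$.
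\end{introthm}

For square-free $h$ this is \cite[Theorem 5.2]{BKM}. As there, the equivalence follows quickly from Tate's theorems, by an argument of Waterhouse \cite{Wat}; compare \cite{XY}. The criterion for isomorphism comes from strong approximation. Our main result is that the description is effective, at almost the least possible cost. Put $\delta=1$ if $q$ is not a square and $(x^2-q)^4$ divides $h$, and $\delta=0$ otherwise.

\begin{introthm}{\ref{thm:main}}
Fix $g$. There is a probabilistic algorithm which, given $q$ and $h$, returns exactly one pair from each isomorphism class of $\cC_h$. Its output is always correct, and for every $\varepsilon>0$ its expected number of bit operations is $O_{g,\varepsilon}\bigl((N+\delta\sqrt p)\,q^\varepsilon\bigr)$.
\end{introthm}

\subsubsection*{Effectiveness of the result}
The direct route to the list meets three obstacles. There can be far more lattices to inspect than there are classes. The general unconditional algorithms for the class group of $E_i$ cost about the class number times the regulator. Finally, the class groups of non-maximal orders involve discrete logarithms in finite fields for which no rigorous subexponential method is available. We overcome the first obstacle by listing orbits without listing their elements, and the other two by exploiting complex conjugation. In particular, Proposition~\ref{prop:key} shows that a hard discrete logarithm is needed only when $N$ is large enough to pay for it.

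Both losses in the bound come from classical problems. For certain $h$ a short list reveals the factorization of a large integer (Example~\ref{ex:factor}). For certain $h$ with $\delta=1$ the list is the narrow class group of $\Q(\sqrt p)$ (Example~\ref{ex:real}), and the term $\sqrt p$, which we have not been able to remove, is spent only on that field. The implied constant depends on Siegel's theorem and is ineffective. The output gives all Tate modules, and the Dieudonn\'e module to any precision, but neither equations nor a multiplication table for $D$. We have not implemented the algorithm.

\subsubsection*{Comparison with previous results}
Lattices of rank $2g$ alone describe ordinary abelian varieties \cite{Del}, abelian varieties over $\F_p$ without real Weil numbers \cite{CS1}, and certain almost ordinary ones \cite{OS}, \cite[Corollary 5.5]{BKM}. Theorem~\ref{thm:deligne} determines all isogeny classes with such a description. Equivalences without a commutativity hypothesis are due to Centeleghe and Stix \cite{CS2} and, in more explicit form, to Rybakov \cite{Ryb}, who also uses pairs. Both work with lattices of larger rank over non-commutative orders, and their aim is not to enumerate the objects. Qi and Taylor \cite{QT} write down the isocrystal $A$ from $h$, and they raise the classification of its lattices as a further problem. Theorem~\ref{thm:obs} proves both statements of \cite[Observations 7.8]{BKM}.

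\subsubsection*{Comparison with previous algorithms}
Besides \cite{BKM}, there are Marseglia's algorithms for ordinary isogeny classes and prime fields \cite{Mar1,Mar2}, and the enumeration of quaternion ideal classes by Kirschmer and Voight \cite{KV}. Bley, Hofmann and Johnston \cite{BHJ} reduce isomorphism testing for lattices over orders in split algebras to factoring, discrete logarithms and number field problems. No running time is given in \cite{BKM}, and to our knowledge the bound of Theorem~\ref{thm:main} is new even for simple ordinary isogeny classes. Section~\ref{sec:local} combines three known ideas: Belitski\u\i's reduction of matrix problems \cite{Ser}, the orbit sampling of Dixon and Wilf \cite{DW}, and the canonical forms of Qiao and Sun \cite{QS}. The use of shortest vectors in ideals of relative norm one, in Lemma~\ref{lem:class}, is familiar from \cite{LS}.

\subsubsection*{Outline of the paper}
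Section~\ref{sec:equiv} contains the equivalence and turns the classification into an orbit problem. Section~\ref{sec:lower} gives lower bounds for $N$. Sections~\ref{sec:local} and~\ref{sec:global} treat the local and global computations, and Section~\ref{sec:alg} assembles them. Examples and applications are in Section~\ref{sec:appl}.

Throughout, $g$ is fixed, and ``bounded'', $\ll$ and $O(\cdot)$ refer to constants depending only on $g$. We write $x\la y$ if $x=O_{g,\varepsilon}(q^\varepsilon y)$ for every $\varepsilon>0$. A quantity is \emph{polynomial} if it is $\ll(\log q)^{O(1)}$. Running times are expected running times, and a computation is \emph{fast} if it takes time $\la1$. Lattices have full rank.

\section{Tate modules, Dieudonn\'e modules and the equivalence}\label{sec:equiv}

\subsection{The local data}
We let $\pi$ act on $X$ as the endomorphism that induces $F^a$ on the covariant Dieudonn\'e module. According to the normalization this is Frobenius or Verschiebung; both have characteristic polynomial $h$. Let $x\mapsto\bar x$ be the involution of $E$ with $\bar\pi=q/\pi$. A finite place $\nu$ of $E$ has residue field $k_\nu$, and if $\nu\mid p$ it has a slope $s(\nu)=\nu(\pi)/\nu(q)$, with $s(\bar\nu)=1-s(\nu)$. The places with $0<s(\nu)<1$ are those above $\frp=(p,\pi,\bar\pi)\subseteq R$. At these places $F$ and $V$ are topologically nilpotent.

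By Tate's theorems \cite{WM}, $D=\prod D_i$ with $D_i$ central simple of degree $n_i$ over $E_i$. Its invariant is $1/2$ at real places, $\pm s(\nu)[E_\nu:\Q_p]$ at $\nu\mid p$, and $0$ elsewhere. Each $E_i$ is either a CM field or $\Q(\sqrt q)$, and in the second case $n_i$ is even. We call the $i$-th factor \emph{definite} if $E_i$ is real and $n_i=2$. Write $D=D'\times D''$, where $D'$ is the product of the definite factors, and use $'$ and $''$ likewise for other objects. Note that $\dim_\Q D'\le8$.

For $\ell\ne p$ put $B_\ell=E_\ell$, $\Lambda_\ell=R_\ell$ and $A_\ell=U\otimes\Q_\ell$. Let $L=W[1/p]$, with Frobenius $\sigma$, and put
\[
B_p=\bigoplus_{j=0}^{a-1}(L\otimes E_p)F^j,\qquad F\lambda=\lambda^\sigma F\ \ (\lambda\in L),\qquad F^a=\pi,\qquad V=pF^{-1}.
\]
Let $\Lambda_p=W[F,V]\subset B_p$ and $A_p=A$. Since $B_p$ is semisimple with centre $E_p$, the $B_p$-module $A$ is determined by its underlying $E_p$-module, which is $(U\otimes\Q_p)^a$. By a \emph{lattice in $A_\ell$} we mean a $\Lambda_\ell$-lattice. It is the direct sum of its components at the maximal ideals $\frl\mid\ell$ of $R$, and these can be chosen independently.

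Fix maximal orders $\tL_\ell\supseteq\Lambda_\ell$ in $B_\ell$ and $\tL_\ell$-lattices $P_\ell\subset A_\ell$, taking $P_\ell=\bigoplus\OO_{E_i,\ell}^{n_i}$ for $\ell\neq p$. Put $m=\prod m_i$ and $f=q\,|\mathrm{disc}(m)|$, so that $f=q^{O(1)}$.

\begin{lem}\label{lem:basic}\hfill
\begin{enumerate}[(i)]
\item For every $\ell$ we have $f\tL_\ell\subseteq\Lambda_\ell$.
\item For $\frl\ne\frp$, the $\frl$-component of $\Lambda_\ell$ is a matrix ring over $R_\frl$.
\item If $s(\nu)=1/2$, then every finitely generated module over the factor $B_\nu$ of $B_p$ contains an $\OO_{E_\nu}$-stable $\Lambda_p$-lattice $M$ with $F^2M=pM$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) An order is contained in the dual of any suborder for the reduced trace form. The dual of $\Z_\ell[\pi]$ is $m'(\pi)^{-1}\Z_\ell[\pi]$, and that of $W[F]$ is $\bigoplus_{j<a}m'(\pi)^{-1}W[\pi]F^{-j}$. Both lie in $f^{-1}\Lambda_\ell$.

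(ii) We may assume $\ell=p$. If $\pi\notin\frl$, the component is the cyclic algebra $\bigoplus_{j<a}(W\otimes R_\frl)F^j$ with $F^a$ a unit. It is Azumaya over a complete local ring with finite residue field, hence a matrix ring. If $\bar\pi\notin\frl$, use $V$ in place of $F$.

(iii) The operator $w=F^2/p$ commutes with $F$ and $V$, and $w^a=\pi^2/q$ is a unit at $\nu$. Take any $\OO_{E_\nu}$-stable $\Lambda_p$-lattice $M_0$ and put $M=\sum_{j<a}w^jM_0$.
\end{proof}

\subsection{The equivalence of categories}
Fix a maximal order $\cM\subset D$. By Tate's theorems and the conjugacy of local maximal orders, there are $E_\ell$-algebra isomorphisms
\[
\rho_\ell\colon D_\ell\longrightarrow\End_{B_\ell}(A_\ell)\quad\text{with}\quad\rho_\ell(\cM_\ell)=\End(P_\ell).
\]
We fix any such family and use it to let $\widehat D=D\otimes\widehat\Z$ act on the $A_\ell$.

\begin{df}\label{def:C}
For a pair $Y=(I,M)$ put $Y_\ell=I\otimes\Z_\ell$ if $\ell\ne p$, and $Y_p=M$. The category $\cC_h$ has the pairs as its objects, and
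$\Hom(Y,Z)=\{\alpha\in D:\alpha Y_\ell\subseteq Z_\ell\text{ for all }\ell\}$.
\end{df}

Thus a pair is the same as a family of lattices $Y_\ell\subset A_\ell$ with $Y_\ell=P_\ell$ for almost all $\ell$, and $\widehat D^\times$ acts on the set of pairs. For square-free $h$ we recover the category of \cite[Definition 5.1]{BKM}, where the localization of $I$ at $p$ is retained but is determined by $M$.

\begin{lem}\label{lem:dense}
Let $c\in E''^\times$ be positive at all real places. The elements of $D''$ of reduced norm $c$ are dense among the elements of $\widehat D''^\times$ of reduced norm $c$. The same holds for $\End_E(U)$, the determinant, and any $c\in E^\times$.
\end{lem}
\begin{proof}
One such element exists by the Hasse--Schilling--Maass theorem \cite[Theorem 33.15]{Rei}. Now apply strong approximation \cite[Theorem 7.12]{PR} to the group of elements of norm one; no factor of these algebras is a totally definite quaternion algebra.
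\end{proof}

\begin{thm}\label{thm:equiv}
There is an equivalence of categories $\Psi\colon\cC_h\to\cA_h$. If $h$ has no real root of multiplicity exactly two, then $(I_1,M_1)\simeq(I_2,M_2)$ if and only if there are $u\in\Aut_E(U)$ and $v\in\Aut(A)$ such that $uI_1=I_2$, $vM_1=M_2$, $\det u=\nr v$, and $\det u$ is positive at the real places of $E$.
\end{thm}
\begin{proof}
Let $T_\ell$ be the Tate module of $X$ for $\ell\ne p$, and let $T_p$ be its Dieudonn\'e module. By Skolem--Noether there are $B_\ell$-linear and $D$-equivariant isomorphisms $\iota_\ell\colon T_\ell\otimes\Q\to A_\ell$. For almost all $\ell$ the lattice $\iota_\ell(T_\ell)$ is stable under $\End(P_\ell)=\prod\Mat_{n_i}(\OO_{E_i,\ell})$, so after scaling $\iota_\ell$ by an element of $E_\ell^\times$ it equals $P_\ell$.

Pairs now correspond to families of $\Lambda_\ell$-lattices in the $T_\ell\otimes\Q$, almost all equal to $T_\ell$. These correspond to abelian varieties with a quasi-isogeny to $X$; see \cite[Section 2]{BKM}. Let $\Psi(Y)$ be the variety attached to $Y$. The quasi-isogenies identify $\Hom(\Psi(Y),\Psi(Z))\otimes\Q$ with $D$, compatibly with composition. An element of this space is a homomorphism exactly when it respects all Tate modules and the Dieudonn\'e modules. Hence $\Psi$ is an equivalence.

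Under the stated hypothesis $D=D''$. The stabilizer of a pair is open. So by Lemma~\ref{lem:dense} each of the two conditions is equivalent to the existence of $x\in\widehat D^\times$ that maps the first pair to the second, with $\nr x\in E^\times$ positive at the real places. For the second condition, take $v=x_p$ and approximate $(x_\ell)_{\ell\ne p}$ by $u$.
\end{proof}

\subsection{Isomorphism classes as orbits}\label{ssec:orbits}
The \emph{saturation} of a pair $Y$ is the pair $(\tL_\ell Y_\ell)_\ell$. Its formation commutes with $\widehat D^\times$. All $\tL_\ell$-lattices in $A_\ell$ are isomorphic \cite[Theorem 18.10]{Rei}, so the saturated pairs are the $xP$ with $x\in\widehat D^\times$, where $P=(P_\ell)_\ell$. Their isomorphism classes are therefore the right ideal classes of $\cM=\prod\cM_i$, and can be listed factor by factor. Since $\cM_\ell$ contains the maximal order of an unramified maximal commutative subalgebra,
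\begin{equation}\label{eq:norms}
\nr(\cM_\ell^\times)=\OO_{E,\ell}^\times\ \text{ for all }\ell,\qquad \nr(1+f\cM_\ell)=1+f\OO_{E,\ell}\ \text{ for }\ell\mid f.
\end{equation}
By Lemma~\ref{lem:dense}, the saturated classes in a factor that is not definite are thus represented by the lattices $(\fra\oplus\OO_{E_i}^{n_i-1})[1/p]$, together with the $i$-th component of $P_p$. Here $\fra$ runs through ideals prime to $f$ that represent the narrow class group of $E_i$.

For $\ell\mid f$ let $\cY_\ell$ be the set of lattices $Y_\ell$ with $\tL_\ell Y_\ell=P_\ell$. They contain $fP_\ell$, by Lemma~\ref{lem:basic}(i). Put
\[
\cY=\prod_{\ell\mid f}\cY_\ell,\qquad\cS_\ell=\OO_{E',\ell}\times\cM''_\ell,\qquad\cS=\prod_{\ell\mid f}\cS_\ell/f\cS_\ell.
\]
Let $\n\colon\cS_\ell^\times\to\OO_{E,\ell}^\times$ be the identity on the first factor and the reduced norm on the second. It induces a surjection $\n\colon\cS^\times\to(\OO_E/f)^\times$. For $Y_\ell\in\cY_\ell$ let $H(Y_\ell)$ be the image under $\n$ of the stabilizer of $Y_\ell$ in $\cS_\ell^\times$. Let $\cU\subseteq\OO_E^\times$ consist of the units that are positive at the real places of $E''$. For $y=(Y_\ell)\in\cY$ let $C(y)$ be the quotient of $(\OO_E/f)^\times$ by the images of $\cU$ and of the groups $H(Y_\ell)$.

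\begin{prop}\label{prop:orbits}
Let $Q$ be a saturated pair with $Q_\ell=P_\ell$ for all $\ell\mid f$. Put $\Gamma_Q=\Aut(Q)=\Gamma'_Q\times\Gamma''_Q$ and $\Gamma_Q^0=\OO_{E'}^\times\times\Gamma_Q''$.
\begin{enumerate}[(i)]
\item The classes of pairs whose saturation is isomorphic to $Q$ correspond to the $\Gamma_Q$-orbits on $\cY$.
\item The subgroup $\Gamma_Q^0$ is normal of bounded index in $\Gamma_Q$.
\item For $y\in\cY$, the map $uy\mapsto\n(u)$ is a bijection from the set of $\Gamma^0_Q$-orbits in $\cS^\times y$ to $C(y)$.
\end{enumerate}
In particular $\sum_y|C(y)|\ll N$, where $y$ runs through representatives of the $\cS^\times$-orbits on $\cY$.
\end{prop}
\begin{proof}
The pairs with saturation equal to $Q$ form the set $\cY$, and an isomorphism between two of them preserves $Q$. This gives (i). The group $\Gamma'_Q/\OO_{E'}^\times$ acts faithfully by conjugation on an order of $D'$ and preserves a positive definite form. It is therefore a finite subgroup of $\mathrm{GL}_8(\Z)$, which gives (ii).

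For (iii) it suffices to show that the image of $\Gamma^0_Q$ in $\cS^\times$ is the full preimage under $\n$ of the image of $\cU$. One inclusion is clear, and the other concerns only $D''$. Let $u\in(\cM''/f)^\times$ satisfy $\nr u\equiv c\pmod f$ with $c\in\cU''$. By \eqref{eq:norms}, $u$ lifts to an element of $\widehat D''^\times$ that fixes $Q$ and has reduced norm $c$. By Lemma~\ref{lem:dense}, it lifts to $\Gamma_Q''$.
\end{proof}

Note that the resulting system of representatives does not depend on the restriction of the $\rho_\ell$ to $D''$. This is why $D''$ will never have to be constructed.

\section{Lower bounds for the number of isomorphism classes}\label{sec:lower}
For a number field $K$ let $d_K$ be the absolute value of its discriminant. If $K=E_i$ is a CM field with maximal real subfield $K^+$, we call a place of $K$ split, inert or ramified according to its behaviour in $K/K^+$.

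\begin{lem}\label{lem:lower}\hfill
\begin{enumerate}[(i)]
\item For every CM factor $K$ of $E$ we have $(d_K/d_{K^+})^{1/2}\la|\Cl(K)|\le N$. In particular $d_{K^+}\la N^2$, and $|k_\nu|\la N^2$ for every ramified place $\nu$.
\item If there is a definite factor, then $p\ll N$.
\item Let $\psi$ be a homomorphism from $\widehat\OO_E^\times$ onto a finite group $G$, trivial on the elements fixed by conjugation. For every pair $Y$, the subgroup $\psi\bigl(\prod_\ell\nr\Aut(Y_\ell)\bigr)$ has index $\ll N$ in $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Counting saturated pairs shows that $N$ is at least the class number of each $\cM_i$. In bounded degree the Brauer--Siegel theorem gives $|\Cl(K)|\Reg(K)=d_K^{1/2+o(1)}$. We have $d_K=q^{O(1)}$, and $\Reg(K)$ and $\Reg(K^+)$ agree up to a bounded factor. This proves (i), since $d_K/d_{K^+}$ is $d_{K^+}$ times the norm of the relative discriminant. By Eichler's mass formula \cite[Chapter 26]{Voi}, the class number of a definite $\cM_i$ is at least $(p-1)/12$ if $E_i=\Q$, and at least $\zeta_{E_i}(-1)/2\gg p^{3/2}$ otherwise. This proves (ii).

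For (iii) put $H=\prod_\ell\nr\Aut(Y_\ell)$. The isomorphism class of $xY$ determines the class of $\nr x$ in $\widehat E^\times/E^\times H$. Hence $N\ge[\widehat\OO_E^\times:\OO_E^\times H]$. Finally, the units fixed by conjugation have bounded index in $\OO_E^\times$.
\end{proof}

We will mostly apply (iii) to the map $\psi_\nu(x)=x/\bar x\bmod\nu$. Its image has order $|k_\nu|-1$ if $\nu$ is split, and $|k_\nu|^{1/2}+1$ if $\nu$ is inert. At $\frp$ we need Dieudonn\'e modules with few automorphisms.

\begin{lem}\label{lem:atp}
Let $\nu\mid\frp$. If $\nu$ is split, then $|k_\nu|\ll N$. If $\nu$ is inert, then $|k_\nu|^{1/2}\ll pN$.
\end{lem}
\begin{proof}
The endomorphism algebra of the simple $B_\nu$-module is a division algebra. Let $\mathcal N_\nu$ be its maximal order and $\kappa_\nu\supseteq k_\nu$ the residue field of $\mathcal N_\nu$. Choose an $\mathcal N_\nu$-stable $\Lambda_p$-lattice $M_\nu$ in the simple module, and put
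\[
\overline M_\nu=M_\nu/(FM_\nu+VM_\nu+\rad(\mathcal N_\nu)M_\nu).
\]
This is a nonzero module over $\F_q\otimes\kappa_\nu$. Each of its simple quotients is given by an embedding $\xi\colon\kappa_\nu\to\overline\F_q$, up to conjugation over $\F_q$. Replacing $M_\nu$ by $FM_\nu$ replaces $\xi$ by $\xi^p$.

Suppose that $\nu$ is split. Choose simple quotients of $\overline M_\nu$ and $\overline M_{\bar\nu}$, with embeddings $\xi_\nu$ and $\xi_{\bar\nu}$. After replacing $M_{\bar\nu}$ by some $F^jM_{\bar\nu}$, we have $\xi_{\bar\nu}(x)=\xi_\nu(\bar x)$ for $x\in\OO_{E,p}$. Let $\lambda\colon M_\nu\oplus M_{\bar\nu}\to\F_q$ be a $W$-linear map that factors through the sum of the two quotients and is nonzero on each. Then $M=\ker\lambda$ is a $\Lambda_p$-lattice. An automorphism $w$ of $M$ lies in $\mathcal N_\nu^\times\times\mathcal N_{\bar\nu}^\times$, so $\lambda\circ w=c\lambda$ for some $c\in\F_q$. The endomorphism $w-c$ of either simple quotient is not surjective, hence zero. Thus $\xi_\nu(w)=c=\xi_{\bar\nu}(w)$. The reduced norm induces the field norm $\kappa_\nu\to k_\nu$. This is the same power map for $\nu$ and $\bar\nu$, because the invariants at these places are opposite. Hence $x=\nr w$ satisfies $\xi_\nu(x)=\xi_{\bar\nu}(x)=\xi_\nu(\bar x)$, that is, $\psi_\nu(x)=1$.

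Suppose that $\nu$ is inert. Then $s(\nu)=1/2$ and $[E_\nu:\Q_p]$ is even, so $\mathcal N_\nu=\OO_{E_\nu}$. Choose $M_\nu$ as in Lemma~\ref{lem:basic}(iii). The set of embeddings that occur in $\overline M_\nu$ is then stable under $\xi\mapsto\xi^{p^2}$. Let $\lambda\colon M_\nu\to\F_q$ factor through $\overline M_\nu$ and be nonzero on each isotypic component, and put $M=\ker\lambda$. As before, all these embeddings take the same value on an automorphism $w$ of $M$. So $w\bmod\nu$ lies in $\F_{p^2}$, and $\psi_\nu(\Aut M)$ has order at most $p+1$.

In both cases some power $M^t$ is a lattice in the part of $A$ at $\{\nu,\bar\nu\}$. The group $\Aut(M^t)$ is generated by elementary and diagonal matrices, so it has the same reduced norms as $\Aut(M)$. Add any lattice in the remaining part of $A$, and apply Lemma~\ref{lem:lower}(iii) to $\psi_\nu$.
\end{proof}

\begin{prop}\label{prop:key}
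Let $Y\in\cY_\ell$, and let $r\nmid\ell(\ell-1)$ be a prime that divides $[\OO_{E,\ell}^\times:H(Y)]$. Then $r\la N^2$.
\end{prop}
\begin{proof}
There are a maximal ideal $\frl\mid\ell$ of $R$ and a character $\chi$ of order $r$ of $\prod_{\nu\mid\frl}k_\nu^\times$ that is trivial on $H(Y)$. We may assume that $r$ exceeds a suitable constant, so that $\ell\ne2$. If no place of a definite factor lies above $\frl$, then the $\frl$-component of $H(Y)$ is $\nr\Aut(Y_\frl)$.

Call a place $\nu$ \emph{good} if $|k_\nu|\la N^2$, or if $\nu$ is inert and $|k_\nu|\ll N^4$. In the second case $|k_\nu|$ is a square, so in both cases the prime factors of $|k_\nu|-1$ are $\la N^2$. We are therefore done if $r$ divides $|k_\nu|-1$ for a good place. Ramified places are good by Lemma~\ref{lem:lower}(i).

\emph{Case 1: $\frl\ne\bar\frl$.} Only places of CM factors lie above $\frl$. By Lemma~\ref{lem:basic}(ii) and Morita equivalence, conjugation carries $Y_\frl$ to a lattice at $\bar\frl$ whose group of reduced norms is the conjugate of $\nr\Aut(Y_\frl)$. Take a pair with these two components, and apply Lemma~\ref{lem:lower}(iii) to $x\mapsto\chi(x/\bar x)$. This gives $r\ll N$.

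\emph{Case 2: $\frl=\frp$.} By Lemma~\ref{lem:atp}, split places are good, and so are inert places with $|k_\nu|\ge p^4$. At a place of a real factor we have $k_\nu=\F_p$, so $\chi$ is trivial there. We may thus assume that $\chi$ is nontrivial only at inert places with $k_\nu=\F_{p^2}$, and then $r\mid p+1$. If there is a definite factor, Lemma~\ref{lem:lower}(ii) gives $r\ll N$. Otherwise Lemma~\ref{lem:lower}(iii) applies to $\chi$ itself, because the elements fixed by conjugation reduce into $\F_p$ at these places. Again $r\ll N$.

\emph{Case 3: $\frl=\bar\frl$ and $\ell\ne p$.} Put $k=R/\frl$, and let $R_i$ be the image of $R$ in $E_i$. The lattice $\bigoplus R_{i,\ell}^{n_i}$ has group of reduced norms $\prod R_{i,\ell}^\times$. For $\nu\mid\frl$, its image under $\psi_\nu$ is $\{x/\bar x:x\in k^\times\}$, of order at most $|k|^{1/2}+1$. By Lemma~\ref{lem:lower}(iii), split places above $\frl$ are good, and so are inert places with $k_\nu\ne k$. The remaining places are inert with $k_\nu=k$, or belong to real factors. The latter also have $k_\nu=k$, as $x^2-q$ is separable modulo $\ell$.

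If some place above $\frl$ is good we are done, because $|k|-1$ divides each $|k_\nu|-1$. So assume that none is. If conjugation is trivial on $k$, then all places above $\frl$ belong to real factors. Then $R_\frl$ is maximal and $Y_\frl=P_\frl$, which contradicts the existence of $\chi$. Hence all places $\nu_1,\dots,\nu_s$ above $\frl$ are inert with residue field $k$.

For $w\in\Aut(Y_\frl)$ let $z_j(w)\in k^\times$ be the determinants over $k$ of $w$ on the distinct simple $\End(Y_\frl)$-modules. They take arbitrary and independent values. The reduction of $\nr w$ modulo $\nu_i$ is the determinant of $w$ on $P_\frl\otimes_{\OO_E}k_{\nu_i}$. It therefore equals $\prod_jz_j(w)^{c_{ij}}$, where the $c_{ij}\le2g$ are composition multiplicities. Since $\chi$ exists, the matrix $(c_{ij})$ has rank less than $s$ modulo $r$. As $r$ is large, it has rank less than $s$ over $\Q$. Choose coprime integers $b_i$ with $\sum_ib_ic_{ij}=0$ for all $j$. Then $\prod_i\psi_{\nu_i}^{b_i}$ is trivial on $\nr\Aut(Y_\frl)$, and its image has order $|k|^{1/2}+1\ge r$. Lemma~\ref{lem:lower}(iii) gives $r\ll N$.
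\end{proof}

\section{Computing Tate and Dieudonn\'e modules}\label{sec:local}
In this section $\ell$ is a prime factor of $f$. Finite rings and modules have $\ell$-power order with polynomial logarithm, and are given by structure constants. Besides linear algebra, we use the following algorithms, which run in expected polynomial time and never err. One can compute the radical of a finite ring, the decomposition of its semisimple quotient into matrix rings, and composition series of modules \cite{Ron}. One can compute a canonical form for a tuple of matrices over $\F_\ell$ under simultaneous conjugation \cite{QS}, and a matrix that conjugates two given conjugate tuples \cite{BL}.

\subsection{Frobenius and Verschiebung}
\begin{lem}\label{lem:isocrystal}
Given $\OO_E$, one can choose $\tL_p$ and $P_p$ so that the following can be computed modulo $p^t$ in time polynomial in $t$ and $\log q$: the lattice $P_p$, the actions of $W$, $F$, $V$, $\tL_p$ and $\End(P_p)$ on it, and the reduced norm of a given element of $\End(P_p)$.
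\end{lem}
\begin{proof}
Hensel lifting gives $W$ and $\sigma$, and hence the structure constants of $W[F]$, to any precision. Enlarge $\Lambda_p$ to a maximal order by the algorithm of \cite{IR}. Each step replaces an order by the left order of an ideal containing $p$, and needs its structure constants only modulo $p^2$. By Lemma~\ref{lem:basic}(i), the number of steps and the loss of precision are polynomial.

For each $\nu\mid p$, lift a primitive idempotent of the $\nu$-component of $\tL_p/\rad\tL_p$ to an idempotent $e_\nu$ by Newton iteration. Put $P_p=\bigoplus_\nu(\tL_pe_\nu)^{t_\nu}$, where the $t_\nu$ are determined by $P_p\otimes\Q\simeq(U\otimes\Q_p)^a$. Then $\End(P_p)=\prod\Mat_{t_\nu}(e_\nu\tL_pe_\nu)^{\mathrm{op}}$. The trace over $E_p$ of an endomorphism of $A$ is $a$ times its reduced trace, so Newton's identities give the reduced norm.
\end{proof}

\subsection{Orbits of unit groups}
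Call a finite ring \emph{small} if its sets of nonzero orthogonal idempotents have bounded size. Subrings and quotients of small rings are small. To \emph{solve} a group action means to list representatives of its orbits, at polynomial cost per orbit, in such a way that afterwards a group element moving any given point to its representative can be found in polynomial time.

We will often use the following principle. For an equivariant surjection $\mathcal Z\to\mathcal Z_1$, the orbits on $\mathcal Z$ correspond to the orbits of the stabilizers of representatives $z\in\mathcal Z_1$ on the fibres over $z$. Repeating this gives a tree whose leaves are the orbits on $\mathcal Z$. No branch dies out, so no level has more nodes than there are leaves. If the depth is polynomial, it therefore suffices to solve the action at each node. Every stabilizer below is the unit group of a subring that is computed by linear algebra.

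\begin{lem}\label{lem:simple}
Let $S$ be a small semisimple ring and $C$ a simple $S$-bimodule. The action of $S^\times$ on $C$ by conjugation can be solved.
\end{lem}
\begin{proof}
Let $Z$ be the direct sum of the simple $S$-modules, each taken once. Then $C$ embeds in the bimodule $\End_{\F_\ell}(Z)$, and $S$ is the centralizer in $\End_{\F_\ell}(Z)$ of a basis $z_1,\dots,z_t$ of the centre of $S$. So the canonical form of $(x,z_1,\dots,z_t)$ is a complete invariant of the orbit of $x\in C$, and conjugating elements can be computed.

Let $\Omega=\{(\gamma,x)\in S^\times\times C:\gamma x=x\gamma\}$. Each orbit in $C$ has exactly $|S^\times|$ preimages in $\Omega$. For a monic square-free $\phi\in\F_\ell[T]$ prime to $T$, let $\Omega_\phi$ be the subset on which the semisimple part of $\gamma$ has minimal polynomial $\phi$. An element of $\Omega_\phi$ amounts to an element $x$, an embedding of $\F_\ell[T]/(\phi)$ in the centralizer of $x$ in $S$, and a unipotent element of this centralizer that commutes with the image. Hence $|\Omega_\phi|$ depends only on the degrees of the irreducible factors of $\phi$.

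Since $S$ is small, there are boundedly many factors, and so polynomially many patterns of degrees. Moreover, $S$ is a bounded product of matrix rings of bounded size. So polynomially many conjugacy classes $[\gamma]$ belong to a given $\phi$, and we can list them in rational canonical form. Writing $S_\gamma$ and $C_\gamma$ for the centralizers of $\gamma$, we have
\[
|\Omega_\phi|/|S^\times|=\sum_{[\gamma]}|C_\gamma|/|S_\gamma^\times|.
\]
Thus the number $N_0=|\Omega|/|S^\times|$ of orbits can be computed in polynomial time. Now choose a pattern in proportion to its share of $\Omega$, a uniformly random $\phi$ with that pattern, a class $[\gamma]$ in proportion to its term in the sum, and a uniformly random $x\in C_\gamma$. The orbit of $x$ is uniformly distributed. We repeat until $N_0$ distinct canonical forms have appeared, which takes on average at most $N_0(1+\log|C|)$ trials.
\end{proof}

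\begin{lem}\label{lem:affine}
Let $S$ be a small ring, let $C\subseteq C_1$ be finite $S$-bimodules, and let $c\in C_1$ satisfy $sc-cs\in C$ for all $s\in S$. The action of $S^\times$ on $c+C$ by conjugation can be solved.
\end{lem}
\begin{proof}
Reduction modulo a maximal sub-bimodule of $C$ is an equivariant surjection, and the action on each fibre is of the same kind with a smaller $C$. So we may assume that $C$ is simple. Then $J=\rad S$ annihilates $C$ on both sides. The map $\partial(s)=sc-cs$ is a derivation, so $\partial(J)$ is a sub-bimodule, and $(1+j)c(1+j)^{-1}=c+\partial(j)$ for $j\in J$.

If $\partial(J)=C$, there is one orbit and linear algebra solves the action. If $\partial(J)=0$, then $\partial$ is a derivation of the separable algebra $S/J$, hence inner. By linear algebra we find a point of $c+C$ that commutes with $S$. Taking it as the origin reduces us to Lemma~\ref{lem:simple}.
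\end{proof}

\begin{lem}\label{lem:sub}
Let $Z$ be a subquotient of the $\Lambda_\ell$-module $P_\ell/fP_\ell$, with a commuting action of a small ring $S$. Let $Z_0\subseteq Z$ be stable under $\Lambda_\ell$ and $S$. The action of $S^\times$ on the set of $\Lambda_\ell$-submodules $Y$ with $Y+Z_0=Z$ can be solved.
\end{lem}
\begin{proof}
Choose a composition series $Z_0\supset Z_1\supset\dots\supset0$ over $\Lambda_\ell\otimes S$. The map $Y\mapsto Y+Z_i$ sends the submodules in question that contain $Z_{i+1}$ onto those that contain $Z_i$. Consider the fibre over $Y_1$, and replace $S$ by the subring that preserves $Y_1$.

The $\Lambda_\ell$-module $Z_i/Z_{i+1}$ is a sum of copies of one simple module $\Sigma$. Hence so is $Y_1/Y$ for every $Y$ in the fibre. Put
\[
k=\End(\Sigma),\qquad G=\Hom(Y_1/Z_{i+1},\Sigma),\qquad G_0=\Hom(Y_1/Z_i,\Sigma).
\]
Taking annihilators identifies the fibre with the set of $k$-subspaces of $G$ that meet $G_0$ trivially. We have $\dim_kG\le2g$, and the opposite ring $S^{\mathrm{op}}$ acts on $G$.

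Map such a subspace to its image $G_1$ in $\overline G=G/G_0$. Every subspace of $\overline G$ occurs. By taking images of linear maps, the orbits on subspaces of $\overline G$ correspond to the orbits of the unit group of the small ring $S^{\mathrm{op}}\times\End_k(\overline G)$ on the bimodule $\End_k(\overline G)$. Here the first factor acts on the left and the second on the right. The fibre over $G_1$ is the set of sections $G_1\to G$, a coset of $\Hom_k(G_1,G_0)$ on which the stabilizer of $G_1$ acts by conjugation. Lemma~\ref{lem:affine} solves both actions.
\end{proof}

\begin{prop}\label{prop:local}
Representatives of the $\cS_\ell^\times$-orbits on $\cY_\ell$ can be listed in time $\la N$. Afterwards, any element of $\cY_\ell$ can be moved to its representative in polynomial time.
\end{prop}
\begin{proof}
Put $\overline P=P_\ell/\rad(\tL_\ell)P_\ell=\overline P'\oplus\overline P''$. Call a $\Lambda_\ell$-submodule of $\overline P$ or $\overline P'$ \emph{full} if it generates that module over $\tL_\ell$. By Nakayama's lemma, $\cY_\ell$ is the set of submodules of $P_\ell/fP_\ell$ with full image in $\overline P$. It maps onto the set of full submodules of $\overline P$, which maps onto the set of full submodules of $\overline P'$. By Proposition~\ref{prop:orbits}, all three sets have $O(N)$ orbits.

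We begin with $\overline P'$. If $\ell\nmid2p$, then $\Lambda_\ell$ maps onto $\tL'_\ell$ and only $\overline P'$ is full. If $\ell\mid2p$, apply Lemma~\ref{lem:sub} with $Z_0=Z=\overline P'$ and discard the submodules that are not full. For $\ell=2\ne p$ their number is bounded. For $\ell=p$, the lattice $P'_p$ has $W$-rank at most $4$ and $\rad(\tL'_p)^2=p\tL_p'$, so $\dim_{\F_q}\overline P'\le2$. A submodule that is not full is then itself a proper $\tL_p$-submodule. There are at most $p+2$ of these, which is $O(N)$ by Lemma~\ref{lem:lower}(ii) if $\overline P'\ne0$.

Next, use Lemma~\ref{lem:sub} on the fibres to list the orbits of submodules $Z\subseteq\overline P$ whose projection to $\overline P'$ is full. We claim that there are $O(N)$ such orbits. Write $\tL_\ell Z=\overline P'\oplus T$. The group $\cM_\ell''^\times$ maps onto the automorphism group of the semisimple module $\overline P''$, so the possible $T$ fall into boundedly many orbits. Fix $T$ and a complement $T^c$ in $\overline P''$. Since $Z\oplus T^c$ is full, it suffices to show that its orbit determines that of $Z$.

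Suppose $\gamma(Z_1\oplus T^c)=Z_2\oplus T^c$. This module contains $T^c+\gamma T^c$. After composing $\gamma$ with an automorphism of $T^c+\gamma T^c$, extended by the identity on a complement, we may assume $\gamma T^c=T^c$. The automorphism induced on $\overline P/T^c=\overline P'\oplus T$, extended by the identity on $T^c$, comes from $\cS_\ell^\times$ and maps $Z_1$ to $Z_2$. This proves the claim.

Keep the full submodules, and apply Lemma~\ref{lem:sub} to the fibres of $\cY_\ell$ over them.
\end{proof}

\section{Computing class groups}\label{sec:global}
We use three unconditional results. All number fields have bounded degree, and all discriminants and norms of ideals are $q^{O(1)}$. Of a unit or a generator of an ideal we retain only its signs and its class modulo $f$, in the multiplicative sense.
\begin{enumerate}[(F1)]
\item Integers of size $q^{O(1)}$ can be factored fast, and discrete logarithms in \emph{prime} fields of that size can be computed fast \cite{Pom}. In particular, maximal orders can be computed fast \cite{IR}.
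\item For a number field $K$ one can compute, in time $\la d_K^{1/2}$, fundamental units and the table of all reduced ideals, sorted by class, with generators for the principal ones. See \cite{Buc} and \cite[Sections 10 and 11]{Sch}. After this, the class of an ideal, and a generator if it is principal, can be found fast.
\item For a CM field $K$ whose roots of unity and unit index $[\OO_K^\times:\OO_{K^+}^\times]$ are known, the quotient $|\Cl(K)|/|\Cl(K^+)|$ can be computed in time $\la(d_K/d_{K^+})^{1/2}$. One evaluates $\zeta_K/\zeta_{K^+}$, which has conductor $d_K/d_{K^+}$, by means of its functional equation \cite{Lou}.
\end{enumerate}

\subsection{The saturated pairs}
\begin{lem}\label{lem:class}
In time $\la N+\delta\sqrt p$ one can compute boundedly many generators of $\cU$ modulo $f$, and for each $i$ a list of ideals prime to $f$ that represents the narrow class group of $E_i$.
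\end{lem}
\begin{proof}
For a real factor use (F2), together with Lemma~\ref{lem:lower}(ii) if the factor is definite. Let $K=E_i$ be a CM field. By Lemma~\ref{lem:lower}(i), we can afford (F2) for $K^+$ and (F3) for $K$.

Let $\zeta$ generate the roots of unity of $K$, and choose $z\in K^\times$ with $z/\bar z=\zeta$. Call an ideal \emph{ambiguous} if it equals its conjugate. If $(x)$ is ambiguous, then $x/\bar x$ is a root of unity, so $x\in z^jK^+$ with $0\le j<\mathrm{ord}(\zeta)$. Hence $\OO_K^\times$ is generated by $\OO_{K^+}^\times$ and the elements $z^j/\beta$, for those $j$ for which $(z^j)$ has a generator $\beta\in K^+$.

An ambiguous ideal is uniquely the product of an ideal of $K^+$ and of distinct ramified primes. The subgroup $G\subseteq\Cl(K)$ of classes of ambiguous ideals is the quotient of the group of these ideals by $(z)$ and the principal ideals of $K^+$. Thus (F2) gives the units and representatives for $G$, and then (F3) gives the order of $\Cl(K)/G$. It remains to list this quotient.

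For an ideal $\fra$ put $\frc=\fra/\bar\fra$, and form the set of couples $(w^{-1}\frc,w\bar w)$, where $w$ runs through the shortest nonzero vectors of $\frc$ for the form $\mathrm{Tr}(w\bar w)$. This takes polynomial time. Two ideals $\fra_1,\fra_2$ give the same set if and only if $\frc_2=t\frc_1$ for some $t$ with $t\bar t=1$. By Hilbert's Theorem 90, this means that $\fra_2/(x\fra_1)$ is ambiguous for some $x\in K^\times$. So the set is a complete invariant of the image of $\fra$ in $\Cl(K)/G$.

We claim that every class contains $\gtrapprox\Reg(K)$ integral ideals of norm at most $d_K^{1/2}$. Let $\frb$ lie in the inverse class, and let $(t_v)$ be a real vector indexed by the infinite places, with sum zero. By Minkowski's theorem there is $0\ne x\in\frb$ with
\[
|x|_v\le e^{t_v}\bigl(d_K^{1/2}\,\mathrm N\frb\bigr)^{1/[K:\Q]}\quad\text{for all }v.
\]
Then $x\frb^{-1}$ is an ideal of the required kind. Since $\mathrm Nx\ge\mathrm N\frb$, the projection of $(\log|x|_v)$ to the hyperplane of sum zero is within $O(\log d_K)$ of $(t_v)$. So balls of this radius, one for each ideal, cover the quotient of the hyperplane by the units. This proves the claim.

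Now choose a random integer $1\le b\le d_K^{1/2}$, factor it, and list the $\la1$ ideals of norm $b$. A given class occurs with probability $\gtrapprox\Reg(K)/d_K^{1/2}$, which is $\gtrapprox1/|\Cl(K)|$ by Brauer--Siegel. We repeat until $|\Cl(K)/G|$ distinct invariants have appeared, which takes $\la N$ trials on average. Finally, multiply by the representatives of $G$, and make the products prime to $f$ by the Chinese remainder theorem.
\end{proof}

\begin{lem}\label{lem:quat}
For a definite factor one can choose $\cM_i$ and the $\rho_\ell$, and list in time $\la N$ representatives $Q$ of the saturated classes, with $Q_\ell=P_\ell$ for $\ell\mid f$, together with representatives modulo $f$ of $\Aut(Q)/\OO_{E_i}^\times$.
\end{lem}
\begin{proof}
We follow \cite{KV}, but replace pairwise comparisons by an invariant. Put $K=E_i$. Since $p\ll N$, we can afford (F2) for $K$. The algebra $D_i$ is the base change to $K$ of the rational quaternion algebra ramified at $p$ and $\infty$. The latter has the form $(-p,-b)$, where $b$ is the norm of an ideal of $\Q(\sqrt{-p})$ and only the class of this ideal matters. So we can take $b<2\sqrt p$ and find it by trial. Compute a maximal order $\cM_i$.

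We fix each $\rho_\ell$ when it is first needed, by lifting matrix units. For $K=\Q$ and $\ell=p$ we instead match generators $\omega,\Pi$ with $\Z_p[\omega]$ unramified quadratic, $\Pi\omega=\omega^\sigma\Pi$ and $\Pi^2=p$; see \cite[Chapter 13]{Voi}.

Give a maximal order $\mathcal N\subset D_i$ the positive definite form $\mathrm{Tr}_{K/\Q}\circ\nr$. By the finiteness property of Siegel sets, any two of its LLL-reduced bases differ by a matrix in a fixed finite set. So we can list these bases in polynomial time. For each, record the multiplication table and the coordinates of $\sqrt q$. The lexicographically first record is a complete invariant of the conjugacy class of $\mathcal N$, by Skolem--Noether. The bases that attain it give the group $\Aut_{\OO_K}(\mathcal N)$, which is the normalizer of $\mathcal N$ modulo $K^\times$.

Fix a prime $\mathfrak q\nmid p$ of $K$ above $2$ or $3$. Start with right $\cM_i$-ideals whose norms represent the narrow class group of $K$. Whenever an ideal $J$ has a left order with a new invariant, examine its maximal submodules containing $\mathfrak qJ$. By strong approximation \cite[Chapter 28]{Voi}, this reaches every conjugacy class of maximal orders. It examines $O(N)$ ideals. Their sizes stay $q^{O(1)}$ if each $J$ is replaced by $x^{-1}J$, with $x$ a shortest vector of $J$.

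Let $J$ have left order $\mathcal N$. Consider the homomorphism $x\mapsto x\mathcal N$ from $\Aut_{\OO_K}(\mathcal N)$ to the group of two-sided ideals modulo $K^\times$. The target has order two if $K=\Q$, and equals $\Cl(K)$ otherwise. The kernel is $\mathcal N^\times/\OO_K^\times$. As $\frb$ runs through the cokernel, the ideals $\frb J$ represent the classes whose left order is conjugate to $\mathcal N$ \cite[Section 18.5]{Voi}. By (F2), each of these ideals and units is found fast. Replace each ideal by an isomorphic integral ideal $J_1$ prime to $f$, conjugate its units accordingly, and put $Q_\ell=\rho_\ell(J_1)P_\ell$.
\end{proof}

\subsection{The groups $C(y)$}
\begin{lem}\label{lem:C}
Suppose that we are given the output of Proposition~\ref{prop:local} for all $\ell\mid f$, and that of Lemma~\ref{lem:class}. In time $\la N$ one can compute $C(y)$ for every representative $y\in\cY$, and for every $c\in C(y)$ an element $u_c\in\cS^\times$ such that $\n(u_c)$ lies in $c$. Afterwards, the class in $C(y)$ of any element of $(\OO_E/f)^\times$ can be found fast.
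\end{lem}
\begin{proof}
The group $(\OO_{E,\ell}/f)^\times$ is the product of $\prod_{\nu\mid\ell}k_\nu^\times$ and an $\ell$-group. Coordinates in the $\ell$-group are computed in polynomial time from the filtration by powers of the radical \cite[Section 4.2]{Coh}. Embed all $k_\nu$ in the field $\F$ of degree $(2g)!$ over $\F_\ell$, and find a generator of $\F^\times$ by (F1). Logarithms will refer to this generator.

We first find $H(Y)$, for $Y\in\cY_\ell$, without solving any discrete logarithm problem. Let $S$ be the subring of $\cS_\ell/f\cS_\ell$ that preserves $Y$, and write $S/\rad S=\prod\Mat_{t_j}(\kappa_j)$. Every element of $\cS_\ell$ satisfies a monic polynomial of degree $2g$ over $\Z_\ell$, so we can embed $\kappa_j$ in $\F$. Choose a generator $\zeta_j$ of $\kappa_j^\times$ with known logarithm. The group $S^\times$ is generated by three kinds of elements: the $1+x$, with $x$ running through additive generators of the powers of $\rad S$; lifts of elementary matrices, with entries in a basis of $\kappa_j$; and lifts $s_j$ of $\mathrm{diag}(\zeta_j,1,\dots,1)$.

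Elements of the first two kinds have $\ell$-power order, so their images under $\n$ are trivial in $k_\nu^\times$. The eigenvalues of $s_j$ reduce to $1$ or to conjugates of $\zeta_j$. Hence $\n(s_j)\bmod\nu$ is a product of at most $2g$ conjugates of $\zeta_j$, and its logarithm is found among boundedly many candidates. This gives generators of $H(Y)$ in coordinates. Taking $Y=P_\ell$ for all $\ell$, we also get generators of $\cS^\times$ whose images have known coordinates.

Let $\mathcal R_\ell$ be the set of primes $r\ne\ell$ that divide $[\OO_{E,\ell}^\times:H(Y)]$ for one of the representatives $Y$. It has $O(\log q)$ elements. To find all $C(y)$, we need the logarithms of the generators of $\cU$ only in the $r$-parts of the groups $k_\nu^\times$, for $\nu\mid\ell$ and $r\in\mathcal R_\ell$. The Pohlig--Hellman method reduces this to polynomially many logarithms in groups of order $r$. If $r\mid\ell-1$, the group lies in $\F_\ell^\times$ and (F1) applies. Otherwise baby steps and giant steps take time $\la\sqrt r$, which is $\la N$ by Proposition~\ref{prop:key}.

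Smith normal forms now give the groups $C(y)$ and the elements $u_c$, and $\sum_y|C(y)|\ll N$ by Proposition~\ref{prop:orbits}. For the last assertion only the primes dividing some $|C(y)|$ matter. There are $O(\log q)$ of them and each is $O(N)$, so we can tabulate the subgroups of these orders in the groups $k_\nu^\times$.
\end{proof}

\section{Computing the isomorphism classes}\label{sec:alg}
A pair $(I,M)$ is returned as a $\Z[1/p]$-basis of $I$ together with generators of $M/fP_p\subseteq P_p/fP_p$. By Lemma~\ref{lem:isocrystal}, this determines $F$ and $V$ on $M$ to any desired precision.

\begin{alg}\label{alg}\hfill\\
\textbf{Input}: $q$ and the characteristic polynomial $h$ of a $g$-dimensional abelian variety over $\F_q$.\\
\textbf{Output}: One pair from each isomorphism class of $\cC_h$.
\begin{enumerate}[(1)]
\item Factor $h$ and $f$, and compute $\OO_E$. Construct $\tL_p$ and $P_p$ by Lemma~\ref{lem:isocrystal}.
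\item Using Subsection~\ref{ssec:orbits} and Lemmas~\ref{lem:class} and~\ref{lem:quat}, list representatives $Q$ of the saturated classes, with $Q_\ell=P_\ell$ for $\ell\mid f$. For each $Q$, list representatives $\gamma$ of $\Gamma_Q/\Gamma_Q^0$ modulo $f$.
\item Apply Proposition~\ref{prop:local} for each $\ell\mid f$. Taking products, list representatives $y$ of the $\cS^\times$-orbits on $\cY$.
\item Compute the groups $C(y)$ and the elements $u_c$ by Lemma~\ref{lem:C}. Put the labels $(y,c)$, with $c\in C(y)$, in some order.
\item For each $Q$ and each label $(y,c)$, do the following.
\begin{enumerate}[(a)]
\item For each $\gamma$, write $\gamma u_cy=uy_1$ with $u\in\cS^\times$ and $y_1$ a representative. Compute the class $c_1$ of $\n(u)$ in $C(y_1)$.
\item If none of the labels $(y_1,c_1)$ precedes $(y,c)$, return the pair that agrees with $u_cy$ at the primes dividing $f$ and with $Q$ elsewhere.
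\end{enumerate}
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:main}
Algorithm~\ref{alg} is correct. For every $\varepsilon>0$ its expected number of bit operations is $O_{g,\varepsilon}\bigl((N+\delta\sqrt p)\,q^\varepsilon\bigr)$.
\end{thm}
\begin{proof}
Fix $Q$. By Proposition~\ref{prop:orbits}(iii), the labels correspond to the $\Gamma_Q^0$-orbits on $\cY$. Step (5a) computes the action of $\Gamma_Q/\Gamma^0_Q$ on the labels, so Step (5b) selects one point from each $\Gamma_Q$-orbit. By Proposition~\ref{prop:orbits}(i), every isomorphism class is returned exactly once.

Step (1) is fast. Steps (2) to (4) take time $\la N+\delta\sqrt p$ by the results quoted in them. By Proposition~\ref{prop:orbits}(ii), Step (5) makes boundedly many passes for each pair that it returns, and each pass is fast.
\end{proof}

\section{Examples and applications}\label{sec:appl}
\subsection{The two losses in the running time}
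\begin{example}\label{ex:factor}
Let $q=p=s^2+1$ be prime, with $s\ge2$, and put $m_\pm=x^2\mp2sx+p$ and $h=m_+^2m_-$. Then $R$ is the fibre product of two copies of $\Z[i]$ over $\Z[i]/(4s)$, and $\cA_h$ is equivalent to the category of $R$-lattices in $U$ \cite{Del}. Such a lattice is a fibre product of $\Z[i]^2$ and $\Z[i]$ over $\Z[i]/\fra$, for an ideal $\fra\mid4s$. The group $\mathrm{SL}_2(\Z[i])$ acts transitively on the surjections $\Z[i]^2\to\Z[i]/\fra$. So the isomorphism classes correspond to the divisors $\fra$ of $4s$, and $\mathrm N\fra$ is the index of the lattice in its saturation. If $s/2$ is a product of two primes, then $N$ is bounded and the list reveals these primes. Replacing $q^\varepsilon$ by a power of $\log q$ in Theorem~\ref{thm:main} would therefore factor all such $s$ in polynomial time.
\end{example}

\begin{example}\label{ex:real}
Let $q=p\equiv3\pmod4$ and $h=(x^2-p)^4$. Then $R=\OO_E$ and every pair is saturated. So $N$ is the narrow class number of $\Q(\sqrt p)$. Removing the term $\delta\sqrt p$ would compute this number unconditionally in time $O(Np^\varepsilon)$.
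\end{example}

\subsection{When the Dieudonn\'e module can be dropped}
Let $g-d$ be the $p$-rank of $X$. The component $A_\frp$ has dimension $2d$ over $L$, and $\dim_{\F_q}M/FM=d$ for each of its lattices $M$.

Suppose that $d=1$. Every maximal sublattice of $M$ contains $FM$ and so equals it. Thus the lattices in $A_\frp$ are the $F^jM$. An integral element of $E_\frp^\times$ maps $M$ to some $F^jM$ with $j\ge0$, so all these lattices are stable under $\OO_{E,\frp}$. If $E_\frp/\Q_p$ is ramified, they are the multiples of $M$ by the powers of a uniformizer.

\begin{thm}\label{thm:deligne}
The following are equivalent.
\begin{enumerate}[(i)]
\item For some order $R\subseteq S\subset E$, the category $\cA_h$ is $R$-linearly equivalent to the category of $S$-lattices in $U$.
\item There is a fully faithful $R$-linear functor from $\cA_h$ to the category of $R$-modules that are free of finite rank over $\Z$.
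\item Either $d=0$; or $q=p$ and $h$ has no real root; or $d=1$ and $E_\frp/\Q_p$ is ramified.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (iii). Let $S=R$ in the first two cases, and in the third let $S$ be obtained by making $R$ maximal at $\frp$. By Lemma~\ref{lem:basic}(ii) and the remarks above, there is an isomorphism $B_p\simeq\Mat_a(E_p)$ under which the lattices in $A$ are the $\Mat_a(S_p)$-lattices. As $E$ has no real places, $D$ is split. So we may take $D=\End_E(U)$ and $A=(U\otimes\Q_p)^a$, with the obvious $\rho_\ell$. Then $J\mapsto(J[1/p],J_p^a)$ is an equivalence from $S$-lattices to $\cC_h$. This proves (i), and (i) clearly implies (ii).

Assume (ii), and regard the functor $T$ as defined on $\cC_h$. Then $D=\End_E(T(P)\otimes\Q)$. So $D$ is split, $h$ has no real root, and $T(P)\otimes\Q\simeq U$. Using $1\in D=\Hom(Y,P)\otimes\Q$, we view every $T(Y)$ as a lattice in this space. For $\alpha\in D$ we then have $\alpha Y\subseteq Z$ if and only if $\alpha T(Y)\subseteq T(Z)$. In particular, $Y\mapsto T(Y)$ is injective and preserves inclusions.

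If $Y$ is stable under $\cM=\End(T(P))$, then $T(Y)=\frb T(P)$ for the fractional $\OO_E$-ideal $\frb$ with $\Hom(P,Y)=\frb\cM$. Applying this also to the pair $\frb P$, we get $T(\frb P)=\frb T(P)$ and $Y=\frb P$. Since $FP_p$ is stable under $\cM$, it follows that $FP_p=\frb P_p$ and $VP_p=p\frb^{-1}P_p$ for an ideal $\frb\mid p$.

Put $\fra=\frb+p\frb^{-1}$ and $t=\dim_{\F_q}P_p/\fra P_p$. Then also $t=\dim_{\F_p}T(P)/\fra T(P)$. Both $F$ and $V$ vanish on $P_p/\fra P_p$, so every subspace defines a pair between $\fra P$ and $P$. Thus $T$ injects the set of subspaces of $\F_q^t$ into the set of subspaces of $\F_p^t$. If $q\ne p$, this forces $t\le1$. Each place above $\frp$ contributes at least $1$ to $t$. So if moreover $d>0$, there is exactly one such place $\nu$, and its slope is $1/2$. Then $\frb^2$ and $p$ have the same valuation at $\nu$. Hence $E_\nu/\Q_p$ is ramified, and $d=t=1$.
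\end{proof}

\subsection{Endomorphism rings}
The following two statements were found in computations in \cite[Observations 7.8]{BKM}, for $d\geq2$ and $q\ne p$.

\begin{thm}\label{thm:obs}
Let $h$ be square-free.
\begin{enumerate}[(i)]
\item The order $R$ is the endomorphism ring of an object of $\cA_h$ if and only if $d=0$ or $q=p$.
\item All endomorphism rings in $\cA_h$ are maximal at $\frp$ if and only if $d\le1$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) If $d=0$ or $q=p$, the proof of Theorem~\ref{thm:deligne} identifies $\cA_h$ with the category of fractional $R$-ideals, and $R$ is one of them. Suppose that $d\ge1$ and $a\ge2$, and let $M$ be a lattice in $A_\frp$. On $M/pM$ the operator $F$ is nilpotent of rank $d$, so $F^{d+1}=0$ there. As $ad\ge d+1$, the element $\pi^d/p=F^{ad}/p$ preserves $M$. It remains to show that $\pi^d\notin pR_\frp$.

Write $h=\sum c_ix^{2g-i}$. The quotient of $\Z[x,y]$ by $xy-q$ and $c_g+\sum_{i<g}c_i(x^{g-i}+y^{g-i})$ is spanned by $2g$ monomials and maps onto $R$, so it equals $R$. Since $g-d$ is the largest index $i$ with $p\nmid c_i$, we get
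\[
R_\frp/pR_\frp=\F_p[[x,y]]/\bigl(xy,\ x^dw(x)+y^dw(y)\bigr),\qquad w(0)\ne0.
\]
Suppose that $x^d\equiv b(x,y)\bigl(x^dw(x)+y^dw(y)\bigr)\pmod{xy}$. Setting $x=0$ gives $b(0,0)=0$, while setting $y=0$ gives $b(0,0)\neq0$. This is a contradiction.

(ii) There is nothing to prove if $d=0$, and the case $d=1$ was treated above. Let $d\ge2$. We claim that some $\OO_E$-stable lattice $M\subset A_\frp$ has $\dim_{\F_q}M/(FM+VM)\ge2$. If there are at least two places above $\frp$, any $\OO_E$-stable lattice will do. If there is only one, its slope is $1/2$, and the lattice of Lemma~\ref{lem:basic}(iii) has $FM=VM$, so the dimension is $d$.

Since $h$ is square-free, $M$ is free of rank one over the maximal order $W\otimes\OO_{E,\frp}$. So $M/(FM+VM)$ is cyclic over $\F_q\otimes\OO_E$, and $\OO_E$ cannot act on it by scalars. Hence some line in it is not stable under $\OO_E$. The preimage of this line is a lattice in $A_\frp$ whose endomorphism ring is not maximal, and Theorem~\ref{thm:equiv} provides the required abelian variety.
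\end{proof}

\end{document}
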